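\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\title[Pseudo-Anosov extensions with bounded volume]{Pseudo-Anosov extensions with bounded volume and almost the same stretch factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be any automorphism of a closed orientable surface $F$ of genus $g\ge1$. For every $g'>g$ we construct a hyperbolic surface bundle $M(F',f')$ with fiber of genus $g'$ and a fiber preserving degree one map $M(F',f')\to M(F,f)$. The map is an integral homology equivalence, it preserves the Betti numbers of all finite covers of the target, and the volume of $M(F',f')$ is bounded independently of $g'$. When $f$ is pseudo-Anosov, the stretch factor of $f'$ exceeds that of $f$ by an amount exponentially small in $g'$. We also prove that no faster than exponential decay is possible.
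\end{abstract}

\maketitle

\section{Introduction}

We work with oriented manifolds, and an automorphism of a surface is an orientation preserving homeomorphism. The bundle $M(F,f)$ is the quotient of $F\times[0,1]$ by $(x,1)\sim(f(x),0)$. As in \cite{BNW}, the word pseudo-Anosov refers to an isotopy class and includes the Anosov classes of the torus. The stretch factor of a pseudo-Anosov map $f$ is written $\lambda(f)$. When $F$ is closed of genus at least two, $M(F,f)$ is hyperbolic exactly when $f$ is pseudo-Anosov, by Thurston's theorem \cite{O}. The subscripts $s$ and $t$ stand for source and target.

\begin{definition}
A map $P:M_s\to M_t$ is a \emph{strong homology equivalence} if it induces an isomorphism on integral homology and if, for every finite covering $M_t'\to M_t$, the pulled back map $M_s'\to M_t'$ induces an isomorphism on rational homology.
\end{definition}

\begin{theorem}\label{main}
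Let $f_t$ be any automorphism of a closed surface $F_t$ of genus $g_t\ge1$. There is a constant $C$, depending only on $f_t$, such that the closed surface $F_s$ of every genus $g_s>g_t$ carries a pseudo-Anosov map $f_s$ with all of the following properties.

(1) There is a fiber preserving degree one map $P:M(F_s,f_s)\to M(F_t,f_t)$ which is a strong homology equivalence.

(2) $\vol M(F_s,f_s)\le C$.

(3) If $f_t$ is pseudo-Anosov, then $\lambda(f_s)\le\lambda(f_t)+C\,\lambda(f_t)^{-g_s/2}$.
\end{theorem}

The exponential decay in (3) is the best kind of decay one can have.

\begin{theorem}\label{lower}
Let $f_s,f_t$ be pseudo-Anosov maps of closed surfaces $F_s,F_t$ of genus $g_s,g_t\ge1$.

(1) Suppose that $p:F_s\to F_t$ has non-zero degree and $pf_s\simeq f_tp$. Then $\lambda(f_s)\ge\lambda(f_t)$, and if equality holds, $p$ is homotopic to a branched covering.

(2) Suppose that $g_s>g_t$ and that there is a fiber preserving degree one map $M(F_s,f_s)\to M(F_t,f_t)$. Then
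$$\lambda(f_s)\ge\lambda(f_t)+(2\lambda(f_t)+1)^{-36g_sg_t}.$$
\end{theorem}

\begin{corollary}
Fix a pseudo-Anosov map $f_t$. Let $\delta(g)$ be the least value of $\lambda(f_s)-\lambda(f_t)$ over all hyperbolic bundles $M(F_s,f_s)$ with fiber of genus $g>g_t$ that admit a fiber preserving degree one map to $M(F_t,f_t)$. There are constants $c_1,c_2>0$ such that $e^{-c_1g}\le\delta(g)\le e^{-c_2g}$ for all large $g$.
\end{corollary}

\begin{remark}
Parts (1) and (2) of Theorem \ref{main} cannot be strengthened in the two obvious ways. Rational coefficients are needed for the finite covers: if $f_s^k$ and $f_t^k$ act trivially on mod $2$ homology, the $k$-fold cyclic covers have mod $2$ first Betti numbers $2g_s+1$ and $2g_t+1$. If the target is hyperbolic, the volumes in (2) cannot tend to its volume: they are strictly larger by the Gromov--Thurston theorem, and the set of volumes is well ordered \cite[Chapter 6]{T1}. We do not determine the exact exponential rate of $\delta(g)$, and we prove no analogue of (3) for periodic or reducible $f_t$.
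\end{remark}

The starting point for Theorem \ref{main} is the theorem of Boileau, Ni and Wang \cite{BNW}, which grew out of \cite{BW}. For pseudo-Anosov $f_t$ and any $g_s>g_t$, they proved:

(1) some hyperbolic bundle $M(F_s,f_s)$ has a fiber preserving degree one map to $M(F_t,f_t)$;

(2) the two bundles can be taken to have equal first Betti numbers.

Their map $f_s$ involves unspecified high powers of a partial pseudo-Anosov map and of Dehn twists, and they give no estimate for its stretch factor or its volume. Theorem \ref{main} removes the hypothesis on $f_t$, strengthens the homological conclusion, and supplies both estimates for the same bundle.

Here is an outline of the construction when $f_t$ is pseudo-Anosov and $g_s$ is large.

Step 1. We insert a handle at each point of a finite invariant set of $f_t$ and extend $f_t$ to a reducible map $f_0$. For a suitable separating circle $c$, one of the eight maps $\tau_c^kf_0$, $1\le k\le8$, is pseudo-Anosov and satisfies (1) (Lemmas \ref{homology} and \ref{pA}). Here $\tau_c$ is the Dehn twist along $c$.

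Step 2. We take the invariant set to be two periodic orbits which travel side by side for a time close to $g_s/2$, and we place $c$ near a segment joining them. Then $c$ meets its iterates late and rarely (Lemma \ref{count}). A renewal inequality (Lemma \ref{renewal}) turns this into (3).

Step 3. The two orbits spend all but a bounded time winding around one closed orbit of the suspension flow. Annulus twists undo this winding, so our bundles are Dehn fillings of finitely many manifolds (Lemma \ref{drill}). This gives (2).

These steps occupy Sections 2, 3 and 4. Theorem \ref{lower} is proved in Section 5.

We close with some comments on related work. The idea of changing an extension by twists that do not change the homotopy class of the pinch is from \cite{BNW}, and the bound on $k$ comes from a theorem of Fathi \cite{Fa1}. Kawauchi's imitations \cite{K} are degree one maps from hyperbolic manifolds which preserve the homology of all covers. They have perfect kernel on $\pi_1$, so they cannot be fiber preserving when $g_s>g_t$, since the kernel is then a non-trivial free group. Convergent sequences of stretch factors in growing genus appear in \cite{Hi,LMT}, and families of bundles obtained by filling finitely many manifolds appear in \cite{FLM}; those works do not concern degree one maps to a given bundle. The inequality in Theorem \ref{lower} (1) is a standard property of growth rates on $\pi_1$ \cite[Expos\'e 10]{FLP}, used recently by Agol and Ren \cite{AR} for compressions of surface homeomorphisms. Our treatment of equality adapts the global shadowing of Handel \cite{H1,H2} and Fathi \cite{Fa2} to maps between different surfaces. For $g_t=1$ the equality case is essentially due to Franks and Rykken \cite{FR}.

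\section{Handle extensions and homology}

We write $i(\cdot,\cdot)$ for the geometric intersection number.

\begin{definition}
Let $f$ be an automorphism of $F_t$, and let $O$ be a non-empty finite invariant set near which $f$ is a diffeomorphism. Replace each $u\in O$ by its circle of directions. This gives a compact surface $V$, on which $f$ acts. Attach a one-holed torus $W_u$ to the circle at $u$, for each $u\in O$. The result is a closed surface $F_s$ of genus $g_t+|O|$, with a degree one map $p:F_s\to F_t$ collapsing each $W_u$ to $u$.

A \emph{handle extension} of $(f,O)$ is an automorphism $f_0$ of $F_s$ which agrees with $f$ on $V$ and whose first return map to each $W_u$ has trace $3$ on $H_1(W_u)$. A circle in $F_s$ is \emph{pinched} if it bounds a subsurface $S$ with $p_*\pi_1(S)=1$.
\end{definition}

Handle extensions always exist, and they satisfy $pf_0=fp$.

\begin{lemma}\label{homology}
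Let $f_0$ be a handle extension, $c\subset F_s$ a circle and $k$ an integer.

(1) If $p(c)$ is null-homotopic, then $p\tau_c^k\simeq p$.

(2) If $c$ is pinched, there is a fiber preserving degree one map $P:M(F_s,\tau_c^kf_0)\to M(F_t,f)$ which is a strong homology equivalence.
\end{lemma}

\begin{proof}
(1) Let $N(c)$ be the annulus supporting $\tau_c$. The map $p|N(c)$ lifts to a map $\tilde p$ into the universal cover of $F_t$, which is contractible. So $\tilde p$ and $\tilde p\tau_c^k$ are homotopic relative to $\partial N(c)$. This gives a homotopy $G_v$, $0\le v\le1$, from $p$ to $p\tau_c^k$, supported in $N(c)$.

(2) Put $P(x,v)=(f^{-1}G_vf_0(x),v)$. This is a well defined fiber preserving map, and it restricts to $p$ on the fiber, so it has degree one.

Take a finite cover of $M(F_t,f)$. It is the mapping torus of a lift $f'$ of $f$ to a finite cover $F_t'$ of $F_t$, possibly disconnected. The pull-back $F_s'$ of $F_t'$ by $p$ is obtained from $F_t'$ by inserting a handle $W_{u'}$ at each point $u'$ over $O$. The map $f'$ induces a lift $f_0'$ of $f_0$. Since $G_v$ is supported in $N(c)$, the monodromy of the pulled back bundle is $f_0'$ followed by the $k$-th powers of the twists along all lifts of $c$. Each lift of $c$ bounds a lift of $S$. Hence the monodromy acts on homology as $f_0'$ does.

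The map $F_s'\to F_t'$ is an isomorphism on $H_0$ and $H_2$, and it is onto on $H_1$ with kernel $\mathcal K=\bigoplus H_1(W_{u'})$. By the snake lemma and the Wang sequences, the pulled back map is a homology isomorphism over any coefficient ring for which $1-f'_{0*}$ is invertible on $\mathcal K$.

Some power of $f'_{0*}$ preserves every summand of $\mathcal K$ and acts on it as a positive power of a matrix in $SL_2(\Z)$ of trace $3$. So $1$ is not an eigenvalue, which settles the case of $\Q$. For the trivial cover, each orbit in $O$ contributes the factor $2-3=-1$ to $\det(1-f_{0*}|\mathcal K)$. This settles the case of $\Z$.
\end{proof}

\begin{theorem}[Fathi \cite{Fa1}]\label{fathi}
Let $\phi$ be an automorphism of a closed surface of genus at least two. Let $c$ be an essential circle such that every essential circle has positive intersection number with some $\phi^j(c)$, $j\in\Z$. Then $\tau_c^k\phi$ is pseudo-Anosov for all but at most seven consecutive values of $k$.
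\end{theorem}

\begin{lemma}\label{pA}
Let $f_0$ be a handle extension of $(f,O)$ and let $c\subset F_s$ be an essential circle. Assume one of the following.

(i) $f$ is a pseudo-Anosov homeomorphism, and each orbit in $O$ contains a point $u$ with $i(c,\partial W_u)>0$.

(ii) $O=\{u\}$, and $c$ and $\partial W_u$ together fill $F_s$.

Then $\tau_c^kf_0$ is pseudo-Anosov for some $k\in\{1,\dots,8\}$.
\end{lemma}

\begin{proof}
Suppose the hypothesis of Theorem \ref{fathi} fails. The subsurface filled by the circles $f_0^j(c)$ is then proper, and it is invariant up to isotopy. One of its boundary circles $\gamma$ is essential, is periodic under $f_0$, and has zero intersection number with every $f_0^j(c)$.

A matrix of trace $3$ has no periodic rational slope. So no essential arc or non-peripheral circle in $W_u$ is periodic, and $\gamma$ can be isotoped into $V$. In case (ii) this is impossible, since $\gamma$ would miss both $c$ and $\partial W_u$. In case (i), the invariant foliations of $f$ show that $f$ is still pseudo-Anosov on $F_t-O$. Hence $\gamma$ is parallel to some $\partial W_u$. But this circle has positive intersection number with some $f_0^j(c)$, a contradiction.
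\end{proof}

\begin{lemma}\label{circle}
Let $W\subset F_s$ be a one-holed torus and $\gamma_1,\gamma_2\subset W$ circles crossing once. Let $\beta$ be a non-separating circle disjoint from $W$, and $\gamma_2'$ a band sum of $\gamma_2$ and $\beta$ along a band missing $\gamma_1$. Put $c=\partial N(\gamma_1\cup\gamma_2')$. Then $i(c,\partial W)>0$. If $\beta$ lies in a one-holed torus $W'$ disjoint from $W$, then also $i(c,\partial W')>0$.
\end{lemma}

\begin{proof}
Let $U\subset H_1(F_s)$ be spanned by $[\gamma_1]$ and $[\gamma_2']=[\gamma_2]+[\beta]$. If $i(c,\partial W)=0$, the separating circle $c$ can be isotoped off $W$. Then $H_1(W)$ lies in $U$ or in its orthogonal complement for the intersection form. But $[\gamma_2]\notin U$ and $\gamma_1\cdot\gamma_2'\ne0$. The same argument applies to $W'$, because $[\beta]\notin U$ and a circle in $W'$ crossing $\beta$ once has algebraic intersection $\pm1$ with $\gamma_2'$.
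\end{proof}

\begin{proposition}\label{exist}
For every automorphism $f_t$ of $F_t$ and every $g_s>g_t\ge1$, there is a pseudo-Anosov map $f_s$ satisfying Theorem \ref{main} (1).
\end{proposition}

\begin{proof}
A composition of strong homology equivalences is again one. So by induction we may assume $g_s=g_t+1$. Isotope $f_t$ to a diffeomorphism $f$ fixing a point $u$, and let $f_0$ be a handle extension of $(f,\{u\})$. By Lemmas \ref{homology} and \ref{pA} (ii), it is enough to find a pinched circle which fills $F_s$ together with $\partial W_u$.

Choose an auxiliary pseudo-Anosov homeomorphism $f^*$ of $F_t$ having $u$ as a regular fixed point, and smooth near $u$. Let $f_0^*$ be a handle extension of $(f^*,\{u\})$ on the same surface $F_s$. Lemma \ref{circle}, with $W=W_u$ and $\beta\subset V$, gives a circle $e$ with $i(e,\partial W_u)>0$. It represents a commutator of $\gamma_1$ and $\gamma_2'$, and $p(\gamma_1)$ is a point, so $p(e)$ is null-homotopic. By Lemma \ref{pA} (i) some $\psi=\tau_e^kf_0^*$ is pseudo-Anosov, and $p\psi\simeq f^*p$ by Lemma \ref{homology} (1).

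It follows that $p_*\pi_1(\psi^N(W_u))=1$, so $\psi^N(\partial W_u)$ is pinched for every $N$. A pseudo-Anosov map has positive translation length on the curve complex \cite{MM}. Hence $\psi^N(\partial W_u)$ and $\partial W_u$ fill $F_s$ when $N$ is large.
\end{proof}

\section{Adjusting stretch factors}

The next lemma bounds the stretch factor of $\tau_c^kf_0$ using only the iterates of $f_0$.

\begin{lemma}\label{renewal}
Let $f_0$ be an automorphism of a closed surface of genus at least two, $c$ an essential circle, and $I_j=i(c,f_0^j(c))$. If $k\ge1$ and $\phi=\tau_c^kf_0$ is pseudo-Anosov, then
$$k\sum_{j\ge1}I_j\,\lambda(\phi)^{-j}\ge1.$$
\end{lemma}

\begin{proof}
Any two circles $\beta,\gamma$ satisfy $i(\tau_c^k\beta,\gamma)\le i(\beta,\gamma)+k\,i(\beta,c)\,i(c,\gamma)$; see \cite[Proposition 3.4]{FM}. Put $x_N=i(\phi^Nc,c)$, and take $\beta=f_0\phi^{N-1}c$ and $\gamma=f_0^{-j}c$. Since $\tau_c$ fixes $c$, we have $i(\beta,c)=x_N$. Therefore
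$$i(\phi^Nc,f_0^{-j}c)\le i(\phi^{N-1}c,f_0^{-j-1}c)+k\,x_NI_j.$$
Apply this to the pairs $(N,0),(N-1,1),\dots,(1,N-1)$. As $I_0=0$, we obtain
$$x_N\le I_N+k\sum_{j=1}^{N-1}I_jx_{N-j}.$$
Let $B=\sum_{j\ge1} I_j\lambda(\phi)^{-j}$ and suppose $kB<1$. The partial sums $S_N=\sum_{j=1}^Nx_j\lambda(\phi)^{-j}$ satisfy $S_N\le B+kBS_N$, so they are bounded. This is impossible, because $x_j\lambda(\phi)^{-j}$ has a positive limit \cite[Expos\'e 12]{FLP}.
\end{proof}

\begin{notation}
In this section and the next, $f$ is the pseudo-Anosov homeomorphism isotopic to $f_t$ (a linear map if $g_t=1$), and $\lambda=\lambda(f)$. We give $F_t$ the singular flat metric in whose charts $f$ has derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$. We regard $F_t$ as a fiber of $M=M(F_t,f)$, so that $f$ is the return map of the suspension flow $\Phi^\theta$.
\end{notation}

Choose a regular periodic point $q$, of least period $\ell$, at which the derivative of $f^\ell$ is positive. To see that one exists, take a Markov partition and two loops $v,w$ at one vertex of its transition graph which are not powers of a common loop. For large $j$ the loop $v^{2j}w^2$ is not a proper power, and it preserves the orientation of the unstable direction. All but finitely many of these loops code orbits that avoid the sides of the rectangles, and any such orbit will do.

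Use flat coordinates centered at $q$. For a small $\epsilon_0$ and any $\epsilon\le\epsilon_0$, the formula
$$(X,Y,\theta)\longmapsto\Phi^\theta(\lambda^{-\theta}X,\lambda^\theta Y),\qquad0\le\theta\le\ell,$$
embeds the solid torus $E(\epsilon)=[-\epsilon,\epsilon]^2\times\R/\ell\Z$ in $M$. In these coordinates the flow for time $r$ is
$$(X,Y,\theta)\longmapsto(\lambda^rX,\lambda^{-r}Y,\theta+r).$$
The fiber $F_t$ meets $E(\epsilon)$ in the discs $\theta\in\Z$, on which $(X,Y)$ are flat coordinates. We write $(X,Y)$ for $(X,Y,0)$.

Fix a compact interval $A\subset(\epsilon_0/\lambda,\epsilon_0)$ of positive length. For large $N$, the set $f^N(A\times0)$ is a long horizontal segment. By minimality of the horizontal foliation it crosses both $0\times(0,\epsilon_0)$ and $0\times(-\epsilon_0,0)$. So for any large $N_+,N_-$ there are $a_\pm\in A$ and $-\epsilon_0<b_-<0<b_+<\epsilon_0$ with
$$f^{N_\pm}(a_\pm,0)=(0,b_\pm).$$
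Fix $N_+$, and let $N_-$ range over $2\ell$ consecutive large integers. Every large genus can then be written as
\begin{equation}\label{genus}
g_s=g_t+N_++N_-+2m,\qquad m\in\ell\Z.
\end{equation}
There are only finitely many choices of $N_-$, so we fix one. From now on $m$ is large, and $C$ denotes various constants independent of $m$.

Let $H_\pm$ be the flow line through $(a_\pm,0)$. These two homoclinic orbits are distinct, since $H_\pm$ eventually stays in $\{X=0,\ \pm Y>0\}$. In particular $a_+\ne a_-$. The segment joining $(a_+,0)$ to $(a_-,0)$ meets $H_+\cup H_-$ only at its ends. Indeed, two points of $A\times0$ on one flow line have $X$-coordinates whose ratio is a power of $\lambda^\ell$, so they coincide.

Choose $\epsilon<\epsilon_0/\lambda$ so that $E=E(\epsilon)$ misses the two orbit segments from $(a_\pm,0)$ to $(0,b_\pm)$. Then $H_\pm-\inte E$ is a single arc, transverse to $\partial E$. These two arcs and the segment above form an embedded graph $\Gamma_\infty$ in $M-\inte E$.

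Near $(a_\pm,0)$ we have
$$f^{N_\pm}(a_\pm+\xi,\eta)=(\sigma_\pm\lambda^{N_\pm}\xi,\ b_\pm+\sigma_\pm\lambda^{-N_\pm}\eta)$$
for a sign $\sigma_\pm$. For a large real number $r$ put
$$u_\pm(r)=\left(a_\pm+\frac{a_\pm}{\sigma_\pm\lambda^{N_\pm+r}-1},\ \frac{\lambda^{-r}b_\pm}{1-\sigma_\pm\lambda^{-N_\pm-r}}\right).$$
Substitution gives the following description of the flow line from $u_\pm(r)$.

\smallskip
$(*)$ It reaches a point near $(0,b_\pm)$ at time $N_\pm$. It then stays in the part $X>0$, $\pm Y>0$ of $E(\epsilon_0)$ for a time $r$, and arrives at the point with the same coordinates $X,Y$ as $u_\pm(r)$ and with $\theta=r$.
\smallskip

In particular $u_\pm=u_\pm(m)$ lies on a closed orbit $K_\pm$. Let $\alpha$ be the straight segment from $u_+$ to $u_-$. As $m\to\infty$, the part of $K_+\cup K_-\cup\alpha$ outside $E$ converges smoothly to $\Gamma_\infty$. Inside $E$, the orbit $K_\pm$ is a single arc lying over a hyperbola $XY=\text{const}$ in the quadrant $X>0$, $\pm Y>0$. Consequently $K_+$ and $K_-$ are distinct, their least periods are $\nu_\pm=N_\pm+m$, and they miss the interior of $\alpha$. Let $O=(K_+\cup K_-)\cap F_t$. By \eqref{genus} it has $g_s-g_t$ points.

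\begin{lemma}\label{arcs}
The segments $\alpha$ and $f^j(\alpha)$ are disjoint for $1\le j\le m$. For $j>m$ they have different slopes and at most $C\lambda^{j-m}$ common points.
\end{lemma}

\begin{proof}
By $(*)$ and the convexity of the square, $f^{-j}(\alpha)$ is a straight segment in the disc $\theta=-j$ of $E(\epsilon_0)$ for $0\le j\le m$. Its $X$-coordinates lie in $(\epsilon_0\lambda^{-j-1},\epsilon_0\lambda^{-j})$. So these segments are pairwise disjoint and have length at most $3\epsilon_0$.

The segment $\alpha$ is neither horizontal nor vertical, so its iterates have distinct slopes. For $j>m$, apply $f^{-m}$ to the pair $\alpha,f^j(\alpha)$. We get two segments of lengths at most $3\epsilon_0$ and $3\epsilon_0\lambda^{j-m}$. Cut them into pieces shorter than half the systole of $F_t$. The metric is locally CAT(0), so two such pieces with different slopes meet at most once. The bound follows.
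\end{proof}

We now specify a handle extension of $(f,O)$. Fix a one-holed torus $W$ with $\partial W=\R/\Z$, and a diffeomorphism $h$ of $W$ which has trace $3$ and is the identity near $\partial W$. Write $W_{u_\pm}$ as the union of a copy $W^\pm$ of $W$ and a collar $\R/\Z\times[0,1]$. Here $\R/\Z\times0=\partial W^\pm$, and $\alpha$ ends at $(0,1)$. Let $\rho_\pm:\R\to\R$ be the lift of the first return map of $f$ to the circle $\R/\Z\times1$ with $0\le\rho_\pm(0)<1$. Choose $f_0$ so that its first return map to $W_{u_\pm}$ is $h$ on $W^\pm$ and is
$$(z,v)\longmapsto((1-v)z+v\rho_\pm(z),\ v)$$
on the collar. This map moves points of the collar by less than two turns.

Extend $\alpha$ across the two collars along $0\times[0,1]$, to an arc $\hat\alpha$. Let $\Sigma$ be the union of $W^+$, $W^-$ and a thin band along $\hat\alpha$. It is identified with a fixed surface of genus two. In this fixed surface choose once and for all a circle $c$ as in Lemma \ref{circle}, using $W^+$ and $W^-$, and running four times along the band. Since $p(\Sigma)$ lies in a disc, $c$ is pinched. By Lemmas \ref{pA} (i) and \ref{homology}, there is $k\in\{1,\dots,8\}$ such that
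\begin{equation}\label{fs}
f_s=\tau_c^kf_0
\end{equation}
is pseudo-Anosov and satisfies Theorem \ref{main} (1).

\begin{lemma}\label{count}
The number $I_j=i(c,f_0^j(c))$ vanishes for $1\le j\le m$, and $I_j\le C\lambda^{j-m}$ for $j>m$.
\end{lemma}

\begin{proof}
The circle $c$ is homotopic to a loop made of four copies of $\hat\alpha$ and of finitely many loops in $W^\pm$ which do not depend on $m$. The first claim now follows from Lemma \ref{arcs}. For $j>m$ we count the crossings of this loop with its image, after a small perturbation. In $V$ there are at most $16C\lambda^{j-m}$ of them, again by Lemma \ref{arcs}.

The two loops can cross in $W_{u_\pm}$ only when $j=n\nu_\pm$ for an integer $n\ge1$. In the collar, the image of the arc $0\times[0,1]$ winds fewer than $2n$ times. After straightening it relative to its ends, we find at most $Cn$ crossings there. Let $\kappa\ge2$ be a Lipschitz constant for $h$. In $W^\pm$ the image loops have length at most $C\kappa^n$, so after a homotopy they contribute at most $C\kappa^n$ crossings. Finally $n\le\kappa^n$, and for $m$ so large that $\lambda^m\ge\kappa$ we have
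$$\kappa^n\le\kappa\,\lambda^{(n-1)\nu_\pm}\le\kappa\,\lambda^{j-m}.\qedhere$$
\end{proof}

\begin{proposition}\label{stretch}
The map \eqref{fs} satisfies $\lambda(f_s)\le\lambda+C\lambda^{-g_s/2}$.
\end{proposition}

\begin{proof}
We may assume $\lambda(f_s)>\lambda$. Lemmas \ref{renewal} and \ref{count} give
$$1\le8C\lambda^{-m}\sum_{j\ge1}\Big(\frac{\lambda}{\lambda(f_s)}\Big)^j=\frac{8C\lambda^{1-m}}{\lambda(f_s)-\lambda}.$$
By \eqref{genus}, $m$ differs from $g_s/2$ by a constant.
\end{proof}

\section{Adjusting volumes}

We keep the notation of Section 3 and compare the constructions for $m$ and for $m+\ell$. In the square $[-\epsilon,\epsilon]^2$ take small discs centered at $(-\epsilon/2,0)$ and at $(\epsilon/2,\pm\epsilon/2)$. Their products with $\R/\ell\Z$ form a neighborhood $N(L)$ of a three-component link $L\subset E$. For large $m$ it misses $K_+\cup K_-\cup\alpha$.

\begin{lemma}\label{twist}
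For large $m$, there is an orientation preserving homeomorphism of $M-\inte N(L)$ which carries the oriented knots $K_\pm$ and the arc $\alpha$ for $m$ to those for $m+\ell$. It carries a neighborhood of the first arc in $F_t$ to a neighborhood of the second arc in $F_t$.
\end{lemma}

\begin{proof}
In the square with the three discs removed, let $R_\pm$ be disjoint thin strips along the segments from $(-\epsilon/2,0)$ to $(\epsilon/2,\pm\epsilon/2)$. A hyperbola close to the axes in the quadrant $X>0$, $\pm Y>0$ crosses $R_\pm$ once and misses $R_\mp$. Let $\chi_\pm:R_\pm\to[0,1]$ be smooth, equal to $0$ near the side where these hyperbolas enter and to $1$ near the side where they leave. Define a homeomorphism $T$ of $M-\inte N(L)$ by
$$T(X,Y,\theta)=(X,Y,\theta-\ell\chi_\pm(X,Y))$$
over $R_\pm$, and by the identity elsewhere.

For $m\le r\le m+\ell$, modify the flow segment of length $N_\pm+r$ described in $(*)$. Subtract $(r-m)\chi_\pm$ from $\theta$ while it crosses $R_\pm\times\R/\ell\Z$, and subtract $r-m$ from then on. The segment now closes up at $u_\pm(r)$. Join the two resulting knots by the straight segment from $u_+(r)$ to $u_-(r)$, and call this graph $\Gamma(r)$.

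Outside $E$, the graph $\Gamma(r)$ is smoothly close to $\Gamma_\infty$. Inside $E$ it consists of two arcs lying over disjoint hyperbolas. So $\Gamma(r)$ is an isotopy of embedded graphs in $M-N(L)$, during which the joining segment stays in $F_t$. It starts at the graph for $m$ and ends at the image under $T$ of the graph for $m+\ell$. Extend it to an ambient isotopy which also carries along a neighborhood of the segment in $F_t$. The final map of this isotopy, followed by $T^{-1}$, is the required homeomorphism.
\end{proof}

\begin{lemma}\label{drill}
There is a compact $3$-manifold $Z$, bounded by tori, such that $M(F_s,f_s)$ is a Dehn filling of $Z$ for all large $m$.
\end{lemma}

\begin{proof}
In $M(F_s,f_0)$ the surfaces $W^\pm$ sweep out two copies $J^\pm$ of the fixed manifold $M(W,h)$. Their complement is the exterior of $K_+\cup K_-$ in $M$. Under this identification the circles $\partial W^\pm$ are meridians, and the band of $\Sigma$ is a neighborhood of $\alpha$ in the fiber. Let $\delta_\pm\subset\partial J^\pm$ be a circle parallel to $\partial W^\pm$ and disjoint from $\Sigma$. Put
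$$Z_m=M(F_s,f_0)-\inte N(L\cup\delta_+\cup\delta_-\cup c).$$

Lemma \ref{twist} gives a homeomorphism between the exteriors of $L\cup K_+\cup K_-$ for $m$ and for $m+\ell$. After an isotopy, it respects the identifications of the two bands and of the circles $\partial W^\pm$. On $\partial J^\pm$ it is then an orientation preserving homeomorphism fixing $\partial W^\pm$ pointwise. After a further isotopy it is a power of the Dehn twist along $\delta_\pm$, supported in $N(\delta_\pm)$. Once $N(\delta_\pm)$ is removed, it therefore extends over $J^\pm$ by the identity. The extension is the identity on $\Sigma$, so it preserves $c$. Thus $Z_m\cong Z_{m+\ell}$ for all large $m$.

Finally, $M(F_s,\tau_c^kf_0)$ is obtained from $M(F_s,f_0)$ by Dehn surgery on $c$. Hence it is a Dehn filling of $Z_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f_t$ is pseudo-Anosov. For large $g_s$ use the map \eqref{fs}. It satisfies (1), and it satisfies (3) by Proposition \ref{stretch}. By Lemma \ref{drill}, its mapping torus is a Dehn filling of one of $2\ell$ fixed manifolds, one for each choice of $N_-$. The volume of a closed hyperbolic $3$-manifold is a universal multiple of its simplicial volume, and simplicial volume does not increase under Dehn filling \cite[\S\S6.2, 6.5]{T1}. This proves (2). For the finitely many remaining values of $g_s$, use Proposition \ref{exist} and enlarge $C$.

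Now let $f_t$ be arbitrary. Proposition \ref{exist} gives a pseudo-Anosov map $f_1$ in genus $g_t+1$ satisfying (1). For $g_s>g_t+1$, apply the case just proved to $f_1$ and compose the two degree one maps.
\end{proof}

\section{Equal stretch factors and branched coverings}

Let $f_s,f_t,p$ be as in Theorem \ref{lower} (1), and let $d\ne0$ be the degree of $p$. Write $\lambda_s,\lambda_t$ for the stretch factors. We take $f_s$ and $f_t$ affine in their flat metrics, and we take $p$ Lipschitz, with constant $\kappa$.

Let $\tilde F$ be the universal cover of $F_t$, with deck group $G$, and let $\tilde f$ be a lift of $f_t$. Let $\hat F\to F_s$ be the pull-back of $\tilde F$ by $p$. It comes with a $G$-equivariant proper map $\hat p:\hat F\to\tilde F$ of degree $d$. The homotopy $pf_s\simeq f_tp$ gives a lift $\hat f$ of $f_s$ to $\hat F$, inducing the same automorphism of $G$ as $\tilde f$, and a constant $R$ such that
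$$\dist(\hat p\hat fx,\tilde f\hat px)\le R\qquad\text{for all }x\in\hat F.$$

For two points of $\tilde F$, let $D_1$ and $D_2$ be the infima of the horizontal and of the vertical lengths of paths joining them. A flat geodesic realizes both infima, so
$$\max(D_1,D_2)\le\dist\le D_1+D_2.$$
The map $\tilde f$ multiplies $D_1$ by $\lambda_t$ and $D_2$ by $\lambda_t^{-1}$. Put $z_j(x)=\hat p\hat f^jx$ and $R_0=R\lambda_t/(\lambda_t-1)$. Summing geometric series gives, for $n\ge0$ and $j\in\Z$,
\begin{equation}\label{series}
D_1(\tilde f^{-n}z_{j+n}(x),z_j(x))\le R_0,\qquad D_2(\tilde f^{n}z_{j-n}(x),z_j(x))\le R_0.
\end{equation}
Define
$$\mathcal S=\{(x,y)\in\hat F\times\tilde F:\ \dist(z_j(x),\tilde f^jy)\le2R_0\text{ for all }j\in\Z\}.$$
This set is closed, and it is invariant under $G$ and under $(\hat f,\tilde f)$. Both of its projections are proper, because $\hat p$ is proper.

\begin{lemma}\label{onto}
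The projection $\mathcal S\to\tilde F$ is onto.
\end{lemma}

\begin{proof}
The image is closed. So it suffices to treat a point $y$ whose vertical and horizontal leaves are both non-singular. Each of these leaves divides $\tilde F$ into two sides. Put $\omega_1(z)=\pm D_1(z,y)$, with the sign given by the side of the vertical leaf containing $z$. Define $\omega_2$ in the same way from $D_2$ and the horizontal leaf. Then $\omega_1$ is $1$-Lipschitz for $D_1$, and $\omega_2$ is $1$-Lipschitz for $D_2$.

The map $\omega=(\omega_1,\omega_2):\tilde F\to\R^2$ is proper, since $|\omega_1|+|\omega_2|\ge\dist(\cdot,y)$. It vanishes only at $y$, where it is a flat chart. So it has degree $\pm1$. By \eqref{series}, the map
$$x\longmapsto\big(\omega_1(\tilde f^{-n}z_n(x)),\ \omega_2(\tilde f^nz_{-n}(x))\big)$$
is at bounded distance from $\omega\hat p$. It is therefore proper of degree $\pm d$, and it has a zero $x_n$.

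Using \eqref{series} again, we get $\dist(z_j(x_n),\tilde f^jy)\le2R_0$ for $|j|\le n$. The case $j=0$ shows that the points $x_n$ lie in a compact set. Any limit point $x$ has $(x,y)\in\mathcal S$.
\end{proof}

\begin{lemma}\label{semi}
We have $\lambda_s\ge\lambda_t$. If equality holds, $p$ is homotopic to a Lipschitz surjection $\varphi$ with $\varphi f_s=f_t\varphi$.
\end{lemma}

\begin{proof}
Let $(x,y),(x',y')\in\mathcal S$, with $x,x'$ in the same component of $\hat F$. Comparing their orbits at time $j>0$ gives
$$\lambda_t^jD_1(y,y')\le4R_0+\kappa\lambda_s^j\dist(x,x').$$
Time $-j$ gives the same inequality for $D_2$. If $\lambda_s<\lambda_t$, we conclude that $y=y'$. The projection of $\mathcal S$ to $\tilde F$ would then be countable, contrary to Lemma \ref{onto}.

If $\lambda_s=\lambda_t$, we conclude that $\dist(y,y')\le2\kappa\dist(x,x')$. So $\mathcal S$ is the graph of an equivariant map. This map descends to a locally Lipschitz surjection $\varphi:\Omega\to F_t$, where $\Omega\subset F_s$ is closed and invariant, and $\varphi f_s=f_t\varphi$. Since $F_t$ has positive area, so has $\Omega$. The map $f_s$ is ergodic for area \cite[Expos\'e 10]{FLP}, so the closed set $\Omega$ is all of $F_s$. Finally, $\varphi$ and $p$ lift to $G$-equivariant maps from $\hat F$ to the contractible space $\tilde F$, so they are homotopic.
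\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(1) Assume $\lambda_s=\lambda_t=\lambda$, and take $\varphi$ from Lemma \ref{semi}. The preimage under $\varphi$ of the singular set of $F_t$ is a proper closed invariant set, so it has zero area by ergodicity. By Rademacher's theorem, $\varphi$ has a bounded derivative almost everywhere. In flat charts this is a matrix defined up to sign, and
$$D\varphi(f_sx)=\pm\Lambda\,D\varphi(x)\,\Lambda^{-1},\qquad\Lambda=\operatorname{diag}(\lambda,\lambda^{-1}).$$
Along an orbit, the off-diagonal entries are multiplied by $\lambda^2$ and $\lambda^{-2}$, up to sign. They are bounded in both time directions, so they vanish almost everywhere. The squares of the diagonal entries and their product are invariant functions. By ergodicity, $D\varphi=\pm\operatorname{diag}(d_1,d_2)$ almost everywhere, for constants $d_1,d_2$. We have $d_1d_2\ne0$, because the image of $\varphi$ has positive area.

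Rescale the horizontal and vertical coordinates of $F_s$ by $|d_1|$ and $|d_2|$, and reverse its orientation if $d_1d_2<0$. The flat structures make $F_s$ and $F_t$ Riemann surfaces. Away from the singular points of $F_s$ and the preimages of those of $F_t$, the Lipschitz map $\varphi$ satisfies the Cauchy--Riemann equations almost everywhere. It is therefore holomorphic there. Rad\'o's theorem says that a continuous function which is holomorphic off its zero set is holomorphic. Together with the removable singularity theorem, it shows that $\varphi$ is holomorphic on $F_s$. A non-constant holomorphic map is a branched covering.

(2) A fiber preserving degree one map covers a circle map of degree $\pm1$. It thus gives a map $p:F_s\to F_t$ of degree $\pm1$ with $pf_s\simeq f_t^{\pm1}p$. A branched covering of degree $\pm1$ is a homeomorphism. Since $g_s>g_t$ and $\lambda(f_t^{-1})=\lambda(f_t)$, part (1) gives $\lambda_s>\lambda_t$. We may assume $\lambda_s\le\lambda_t+1$.

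A stretch factor in genus $g\ge1$ is an algebraic integer of degree at most $6g$ \cite{T2}. It is the Perron--Frobenius eigenvalue of an integer matrix, so none of its conjugates has larger modulus. Hence $\lambda_s$ and $\lambda_t$ are not conjugate, and the resultant of their minimal polynomials is a non-zero integer. This resultant is a product of at most $36g_sg_t$ differences of roots. One of them is $\lambda_s-\lambda_t$, and each of the others has modulus at most $\lambda_s+\lambda_t\le2\lambda_t+1$. Therefore
$$1\le(\lambda_s-\lambda_t)(2\lambda_t+1)^{36g_sg_t}.\qedhere$$
\end{proof}

\begin{thebibliography}{BNW}

\bibitem[AR]{AR} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.

\bibitem[BNW]{BNW} M. Boileau, Y. Ni and S. Wang, \emph{Pseudo-Anosov extensions and degree one maps between hyperbolic surface bundles}, arXiv:math/0509592.

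\bibitem[BW]{BW} M. Boileau and S. Wang, \emph{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. 43 (1996), 789--806.

\bibitem[FLM]{FLM} B. Farb, C. Leininger and D. Margalit, \emph{Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds}, Adv. Math. 228 (2011), 1466--1502.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fa1]{Fa1} A. Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. 87 (1987), 129--151.

\bibitem[Fa2]{Fa2} A. Fathi, \emph{Homotopical stability of pseudo-Anosov diffeomorphisms}, Ergodic Theory Dynam. Systems 10 (1990), 287--294.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[FR]{FR} J. Franks and E. Rykken, \emph{Pseudo-Anosov homeomorphisms with quadratic expansion}, Proc. Amer. Math. Soc. 127 (1999), 2183--2192.

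\bibitem[H1]{H1} M. Handel, \emph{Global shadowing of pseudo-Anosov homeomorphisms}, Ergodic Theory Dynam. Systems 5 (1985), 373--377.

\bibitem[H2]{H2} M. Handel, \emph{Entropy and semi-conjugacy in dimension two}, Ergodic Theory Dynam. Systems 8 (1988), 585--596.

\bibitem[Hi]{Hi} E. Hironaka, \emph{Salem--Boyd sequences and Hopf plumbing}, Osaka J. Math. 43 (2006), 497--516.

\bibitem[K]{K} A. Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs}, Osaka J. Math. 26 (1989), 743--758.

\bibitem[LMT]{LMT} M. Landry, Y. Minsky and S. Taylor, \emph{Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems 43 (2023), 3026--3107.

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[O]{O} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

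\bibitem[T1]{T1} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[T2]{T2} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\end{thebibliography}

\end{document}
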